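# Evidence for a Picosecond Triplet State behind the Anisotropic Spin Relaxation of the Neutral Silicon Vacancy Center in Diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above 20 K, the spin of the neutral silicon vacancy center in diamond relaxes through an unidentified state at 16.8 meV. The leading model invokes a singlet with a fitted hundredfold imbalance in its couplings to the spin sublevels. We solve the Orbach process for a short-lived triplet at arbitrary magnetic field orientation and obtain the observed angular laws from symmetry, with no imbalance parameter. The same state accounts for the anomalous temperature dependence of the zero field splitting, which exceeds an upper bound for the singlet process by a factor of 100. Published data then give an excited state zero field splitting of about 1.11 GHz and a lifetime of about 1 ps. We derive a parameter-free test of this assignment: at the magic angle, $T_2/T_1$ is $3/2$ for the triplet and $1$ for a singlet. We also bound the double quantum decoherence rate using $T_1$ alone, whichever state is responsible.

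---

Quantum networks require defects that combine stable optical transitions with long spin coherence. The neutral silicon vacancy center in diamond (SiV$^0$) offers both at cryogenic temperatures [1,2], but a phonon process degrades its coherence above 20 K. Rose *et al.* [3] found that $T_1$ and $T_2$ share an activation energy $E_a=16.8\pm1.5$ meV. They also found that $T_1$ is biexponential and varies by three orders of magnitude with the angle $\theta$ between the magnetic field and the defect axis.

Ref. [3] described these data with a singlet excited state whose overlap with $m_s=0$ is about 125 times its overlap with $m_s=\pm1$. A long-lived triplet required an implausible zero field splitting of 5–7 GHz. A very short-lived triplet was mentioned as a further possibility but was not worked out. Later measurements found the same activation energy at low field, where hyperfine mixing accelerates the relaxation [4]. To our knowledge, the state has not been identified.

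SiV$^0$ has a second thermal anomaly. Its zero field splitting rises from 942 MHz at low temperature [1,3] to 1000 MHz at 300 K [5]. More than half of this change occurs between 50 and 150 K [2], where few phonons in diamond are excited.

In this letter we show that one short-lived triplet explains both anomalies, and that neither model evaluated in Ref. [3] does. Our starting point is the exchange model of Anderson and Kubo [6]. The idea of combining a line shift with a dephasing rate to obtain an excited state lifetime is due to van 't Hof and Schmidt [7]. The new elements are the controlled solution for all relaxation and coherence times of SiV$^0$, the link between its two anomalies, and two inequalities, Eqs. (8) and (10).

We take the excited state to be an orbitally nondegenerate triplet. The threefold axis $z$ forces its zero field splitting to be axial and coaxial with that of the ground state. In angular frequency units,

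$$
H_g=D_gS_z^2+\boldsymbol\omega\cdot\mathbf S,\qquad H_e=H_g+\Delta\,S_z^2, \tag{1}
$$

where $\boldsymbol\omega=g\mu_B\mathbf B/\hbar$ and $\Delta=D_e-D_g$. Single phonons drive transitions between the two triplets at spin-independent rates. The excited state has lifetime $\tau_0$ at $T=0$ and thermal occupation $f=1/(1+e^{E_a/k_BT})$. Its occupation fluctuates with correlation time $\tau=\tau_0(1-2f)$. As in Ref. [3], we neglect $\hbar\omega/k_BT$.

For $|\Delta|\tau\ll1$ the two triplets give a single spin resonance spectrum, with zero field splitting

$$
D(T)=D_g+f\Delta . \tag{2}
$$

Let $|a\rangle$ be the eigenstates of $D(T)S_z^2+\boldsymbol\omega\cdot\mathbf S$, with splittings $\omega_{ab}$. Let $p_a=|\langle0|a\rangle|^2$, where $|0\rangle$ is the $m_s=0$ state along the defect axis. The transition and decoherence rates, derived in the supplementary material, are

$$
W_{ab}=\frac{2\Gamma\,p_ap_b}{1+\omega_{ab}^2\tau^2},\qquad
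\frac1{T_{2,ab}}=\Gamma(p_a-p_b)^2+\frac12\sum_{c\ne a}W_{ac}+\frac12\sum_{c\ne b}W_{bc}, \tag{3}
$$

$$
\Gamma=\Delta^2\tau_0\,f(1-f)(1-2f). \tag{4}
$$

No assumption is made about the ratio $\omega/D$. At $\theta=0$ every $W_{ab}$ vanishes, while the single quantum lines have $1/T_2=\Gamma$. At low temperature $\Gamma\simeq Ae^{-E_a/k_BT}$ with $A=\Delta^2\tau_0$. Thus $T_1$ and $T_2$ share an activation energy even though $T_1\gg T_2$ near the axis.

When $\omega_{ab}\tau\ll1$, the two population relaxation rates are

$$
\frac1{T_1}=2\Gamma\left(e_2\pm\sqrt{e_2^2-3e_3}\right),\qquad e_2=\sum_{a<b}p_ap_b,\quad e_3=\prod_ap_a . \tag{5}
$$

For $\omega\gg D$ the weights are $p_0=\cos^2\theta$ and $p_{\pm1}=\frac12\sin^2\theta$, so

$$
\frac1{T_{1,a}}=\frac34\Gamma\sin^22\theta,\qquad \frac1{T_{1,b}}=\Gamma\sin^2\theta . \tag{6}
$$

These are exactly the angular laws that Ref. [3] obtained for a singlet with infinite imbalance and found to describe the measurements. The anisotropy of $T_1$ therefore does not favor a singlet.

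Equation (5) also predicts the magnitude of $T_1$ from $T_2$ with no adjustable parameter (Table I). The slower rate agrees with all four measured prefactors to within 30%, over three orders of magnitude. A residual coupling to $m_s=\pm1$ is not needed. The fitted ratio of 125 is equivalent to a misalignment of $\sqrt2/125$ rad $=0.65^\circ$, within the stated $1^\circ$ accuracy.

**TABLE I.** Arrhenius prefactors in $10^3$ s$^{-1}$. Measured values are from Ref. [3], which tabulates one $T_1$ prefactor per orientation.

| Sample | $\theta$ | $1/T_2$ (input) | $1/T_1$, measured | Slow rate, predicted | Fast rate, predicted |
|---|---|---|---|---|---|
| D1 | $2.6^\circ$ | $1260\pm152$ | $2.10\pm0.28$ | 2.5 | 8.2 |
| D2 | $0.8^\circ$ | $1180\pm210$ | $0.30\pm0.02$ | 0.22 | 0.73 |
| D1 | $106.9^\circ$ | $1260\pm152$ | $378\pm33$ | 290 | 1150 |
| D2 | $108.7^\circ$ | $1180\pm210$ | $365\pm53$ | 330 | 1060 |

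The zero field splitting does distinguish the candidates. Green *et al.* [2] report slopes of magnitude 337 kHz/K between 50 and 150 K, and 202 kHz/K on average between 50 and 300 K. They quote both with a negative sign. We use the magnitudes and take the sign from the end values of 942 and 1000 MHz.

With $E_a$ fixed by the relaxation data, Eq. (2) has one free parameter. The single value $\Delta/2\pi=165$ MHz reproduces all three published increments to within 3 MHz (Table II).

**TABLE II.** Increase of $D/2\pi$ in MHz. The occupations are $f=0.020$, $0.214$ and $0.343$ at 50, 150 and 300 K.

| Interval | Measured | Eq. (2) |
|---|---|---|
| 50–150 K | 33.7 [2] | 32.1 |
| 50–300 K | 50.5 [2] | 53.3 |
| 4.8–300 K | 58 [1,3,5] | 56.6 |

The flattening at high temperature is significant. The measured slope falls from 337 kHz/K below 150 K to an average of 112 kHz/K above it, and Eq. (2) gives 321 and 142 kHz/K. A sum of Bose occupations with weights of one sign, which describes $D(T)$ for NV$^-$ [8], has a slope whose magnitude can only grow with temperature. Flattening is instead what a discrete level produces as its occupation saturates.

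Combining $\Delta$ with the measured $A\approx1.2\times10^6$ s$^{-1}$ gives

$$
D_e/2\pi\approx1.11\ \text{GHz},\qquad \tau_0=A/\Delta^2\approx1.1\ \text{ps}. \tag{7}
$$

The uncertainties in $E_a$ and $A$ leave $\tau_0$ uncertain by about a factor of two. This lifetime passes three checks that were not used to obtain it:

1. Equation (6) and Table I require $\omega\tau\ll1$ at 9.7 GHz. We find $\omega\tau_0=0.07$.
2. For one acoustic branch, the golden rule gives $1/\tau_0=\Xi^2(E_a/\hbar)^3/(2\pi\hbar\rho v^5)$. With density $\rho=3515$ kg/m$^3$ and sound speed $v=12$ km/s, the required deformation potential is an ordinary $\Xi\approx1$ eV.
3. Since $\Delta\tau_0\approx10^{-3}$, the excited triplet produces no separate resonance lines. None were seen in Ref. [3].

The other two candidates cannot produce the shift. For a long-lived triplet with $D_e/2\pi=5$–7 GHz, the shift is of order 10 Hz or less. A singlet shifts $D$ through virtual phonon transitions, whose strength at $E_a$ is fixed by $T_2$. Suppose its one-phonon coupling spectrum grows at least linearly with frequency up to $2E_a$, as expected for acoustic phonons. Then, to second order in that coupling and whatever the spectrum does at higher energy,

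$$
D(T)-D(0)\le\frac{2A}{\pi}\left(1+\frac{2k_BT}{E_a}\right). \tag{8}
$$

At 300 K this allows 0.5 MHz, compared with the observed 58 MHz. The singlet model therefore needs a second, unrelated mechanism that happens to have a similar energy scale.

The assignment can be tested without using $D(T)$. A visit to a singlet erases the spin phase, whereas a picosecond visit to a triplet barely perturbs it. For $D\ll\omega\ll1/\tau$, the single quantum lines obey

$$
\frac{T_{1,a}}{T_2}=\frac{1+\cos^2\theta}{6\sin^2\theta\cos^2\theta}-\frac\eta3,\qquad
\eta=\begin{cases}1&\text{short-lived triplet}\\0&\text{singlet,}\end{cases} \tag{9}
$$

where $T_2$ is the thermally activated part of the coherence time. At the magic angle, $\cos^2\theta=1/3$, this gives $T_2/T_1=3/2$ for the triplet and $1$ for the singlet. The field should be set about a degree from this angle so that the two lines are resolved.

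Two further predictions are specific to the triplet. The shift $D(T)-D(0)$ should be activated with the same $E_a$ as $1/T_2$, reaching 0.25 MHz at 30 K and 1.25 MHz at 40 K. The Orbach contribution to $1/T_{1,a}$ should also fall by roughly a factor of four between 9.7 and 263 GHz, up to corrections of order $\hbar\omega/k_BT$. This would measure $\tau$ directly.

In summary, a triplet with three parameters, $E_a$, $\Delta$ and $\tau_0$, accounts for the anisotropy and biexponential form of $T_1$, its magnitude relative to $T_2$, and the thermal shift of $D$. The rate formulas and bounds are derived results. The assignment itself is an inference from published data, and it has the following limitations:

- Only three overlapping increments of $D(T)$ were available. Phonon contributions of opposite signs could imitate them.
- We have not determined the microscopic origin of the level. It lies well below the 39 meV silicon vibration [9], and we know of no first-principles prediction of it. Calculated vertical singlet energies are also far away, at a few tenths of an eV [10].
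- At $\theta=109.5^\circ$ the triplet predicts a $T_2$ that is 2.2 times its aligned value, and the singlet predicts 1.8 times. Ref. [3] fits both orientations with one prefactor. Both models also overestimate the zero field $T_1$ of Ref. [4] by about a factor of two.
- The faster near-axis relaxation in the irradiated sample of Ref. [2], fitted there with an activation energy of 22 meV, requires additional channels.

The mechanism differs from orbital relaxation in SiV$^-$ [11], where one phonon event destroys the spin phase. Here about $(\Delta\tau_0)^{-2}\sim10^6$ events are needed. The isoelectronic GaV$^-$ center also shows Orbach relaxation and a temperature-dependent zero field splitting [12], and could be analyzed in the same way.

Finally, Ref. [3] suggested that superpositions of $m_s=\pm1$ would be long-lived if the excited state is a singlet. That condition is unnecessary. Consider any field-independent noise whose spectrum is flat over the spin transition frequencies. With the field along the axis, the double quantum coherence time satisfies

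$$
\frac1{T_{2,\rm DQ}}\le\frac{4}{3\,T_{1,a}(90^\circ)}+\frac12\left[\frac1{T_{1,a}(0^\circ)}+\frac1{T_{1,b}(0^\circ)}\right]. \tag{10}
$$

The two times measured at $90^\circ$ differ by more than $10^3$ [3], so the first term is about $1.3\times10^{-3}\,\Gamma$ or less. The near-axis rates for D2 in Table I put the second at about $5\times10^{-4}\,\Gamma$. The phonon-limited $T_{2,\rm DQ}$ should thus be at least several hundred times $T_2$, or roughly 0.3 s at 30 K.

Equation (3) shows that this qubit is best operated at low field. For $\omega\ll D$, a transverse component $\omega_\perp$ contributes only $\Gamma\omega_\perp^2/D^2$ to its decoherence rate. A $1^\circ$ misalignment then costs $3\times10^{-7}\,\Gamma$ at 10 G, compared with $3\times10^{-4}\,\Gamma$ at X band. Dephasing from a $g$ factor difference between the two triplets, which Eq. (10) does not cover, also vanishes as $B^2$.

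## References

[1] B. C. Rose *et al.*, Science **361**, 60 (2018).

[2] B. L. Green *et al.*, Phys. Rev. Lett. **119**, 096402 (2017); arXiv:1705.10205.

[3] B. C. Rose, G. Thiering, A. M. Tyryshkin, A. M. Edmonds, M. L. Markham, A. Gali, S. A. Lyon, and N. P. de Leon, Phys. Rev. B **98**, 235140 (2018). We quote from arXiv:1710.03196.

[4] Z.-H. Zhang *et al.*, Phys. Rev. Lett. **125**, 237402 (2020).

[5] A. M. Edmonds *et al.*, Phys. Rev. B **77**, 245205 (2008).

[6] P. W. Anderson, J. Phys. Soc. Jpn. **9**, 316 (1954); R. Kubo, *ibid.* **9**, 935 (1954).

[7] C. A. van 't Hof and J. Schmidt, Chem. Phys. Lett. **36**, 460 (1975); **42**, 73 (1976).

[8] M. C. Cambria *et al.*, arXiv:2306.05318.

[9] B. L. Green *et al.*, Phys. Rev. B **99**, 161112 (2019).

[10] H. Ma, M. Govoni, and G. Galli, npj Comput. Mater. **6**, 85 (2020).

[11] K. D. Jahnke *et al.*, New J. Phys. **17**, 043011 (2015).

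[12] A. Li, S. Mukherjee, R. L. Patel, M. L. Markham, and N. P. de Leon, arXiv:2611.35209.

[13] A. G. Redfield, IBM J. Res. Dev. **1**, 19 (1957).

[14] B. A. Myers, A. Ariyaratne, and A. C. Bleszynski Jayich, Phys. Rev. Lett. **118**, 197201 (2017).

---

# Supplementary material

## Model for spin relaxation: exchange with a short-lived triplet

Let $\rho_g$ and $\rho_e$ be the unnormalized spin density matrices in the two levels. The exchange model [6] is

$$
\dot\rho_g=-i[H_g,\rho_g]-r\rho_g+k\rho_e,\qquad
\dot\rho_e=-i[H_e,\rho_e]+r\rho_g-k\rho_e. \tag{S1}
$$

Here $r=n/\tau_0$ and $k=(n+1)/\tau_0$, with $n$ the Bose occupation at $E_a$. It follows that $\kappa\equiv r+k=1/\tau$ and $f=r/\kappa$.

Define $\rho=\rho_g+\rho_e$, $\chi=\rho_e-f\rho$, and

$$
\bar H=H_g+f\Delta S_z^2,\qquad \Delta'=(1-2f)\Delta,\qquad H'=\bar H+\Delta'S_z^2 .
$$

Write $\mathcal L$, $\mathcal L'$ and $\mathcal Q$ for the commutators with $\bar H$, $H'$ and $S_z^2$. Equation (S1) becomes

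$$
\dot\rho=-i\mathcal L\rho-i\Delta\mathcal Q\chi,\qquad
\dot\chi=-(\kappa+i\mathcal L')\chi-if(1-f)\Delta\mathcal Q\rho . \tag{S2}
$$

For a thermal initial occupation, $\chi(0)=0$. Eliminating $\chi$ by Laplace transformation gives, exactly,

$$
[z+i\mathcal L+\Sigma(z)]\,\tilde\rho(z)=\rho(0),\qquad
\Sigma(z)=\Gamma\kappa\,\mathcal Q\,(z+\kappa+i\mathcal L')^{-1}\mathcal Q, \tag{S3}
$$

where $\Gamma=f(1-f)\Delta^2\tau$. This is Eq. (4), and the coherent evolution under $\bar H$ gives Eq. (2).

In the Hilbert–Schmidt inner product, $\mathcal L'$ is self-adjoint and $\|\mathcal Q\|=1$. Hence $\|\Sigma\|\le\Gamma$ on the imaginary axis, and $\Sigma$ varies only on the scale $\kappa$. We make the standard Markov and secular approximations [13]: we evaluate $\Sigma$ at the unperturbed poles and drop couplings between different Bohr frequencies. The small parameters are $\Gamma\tau<10^{-6}$ and the ratio of $\Gamma$ to the spacing of the Bohr frequencies, which is negligible for resolved lines.

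**Populations.** Let $\pi_a=|a\rangle\langle a|$ and $G=(\kappa+i\mathcal L')^{-1}$. For $a\ne b$ the transition rate is $W_{ab}=-\mathrm{Tr}[\pi_b\Sigma(0)\pi_a]$. Since $\mathcal L\pi_a=\mathcal L\pi_b=0$, each $\mathcal Q$ in this expression can be replaced by $\mathcal L'/\Delta'$. Now use

$$
\mathcal L'G\mathcal L'=\kappa-i\mathcal L'-\kappa^2G .
$$

The first two terms have no matrix element between $\pi_b$ and $\pi_a$, so

$$
W_{ab}=\frac{\Gamma\kappa^3}{\Delta'^2}\int_0^\infty dt\,e^{-\kappa t}\left|\langle b|e^{-iH't}|a\rangle\right|^2 . \tag{S4}
$$

For spin 1, $S_z^2=1-|0\rangle\langle0|$. Up to a constant, $H'$ therefore differs from $\bar H$ by the rank-one operator $-\Delta'|0\rangle\langle0|$. This is why a triplet can imitate a singlet coupled only to $m_s=0$.

Drop the constant, let $E_a$ denote the eigenvalues of $\bar H$ in this paragraph, and write $\langle0|e^{-iH't}|a\rangle=\langle0|a\rangle u(t)$. The Dyson equation gives

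$$
u(t)=e^{-iE_at}+i\Delta'\int_0^tg(t-s)\,u(s)\,ds,\qquad g(t)=\sum_cp_ce^{-iE_ct},
$$

$$
\left|\langle b|e^{-iH't}|a\rangle\right|^2=\Delta'^2p_ap_b|I(t)|^2,\qquad I(t)=\int_0^te^{iE_bs}u(s)\,ds .
$$

The factor $p_ap_b$ is thus present at every order in $\Delta$. Let $I_0$ be the value of $I$ for $u=e^{-iE_at}$. Then

$$
\kappa^3\int_0^\infty e^{-\kappa t}|I_0|^2dt=\frac{2}{1+\omega_{ab}^2\tau^2}.
$$

Because $|g|\le1$ and $|\Delta'|\le|\Delta|$, iterating the Dyson equation gives $|u-e^{-iE_at}|\le e^{|\Delta|t}-1$. Together with $|I_0|\le t$, this implies

$$
\left||I|^2-|I_0|^2\right|\le\left(\frac{e^{|\Delta|t}-1}{|\Delta|}\right)^2-t^2 .
$$

Integrating, for $\epsilon=|\Delta|\tau<1/2$,

$$
W_{ab}=2\Gamma p_ap_b\left[\frac1{1+\omega_{ab}^2\tau^2}+\xi_{ab}\right],\qquad
|\xi_{ab}|\le\frac1{(1-\epsilon)(1-2\epsilon)}-1 . \tag{S5}
$$

For the parameters of Eq. (7), $|\xi_{ab}|<0.004$ at every field and angle.

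**Coherences.** The rate $1/T_{2,ab}$ is the real part of the diagonal element of $\Sigma(-i\omega_{ab})$ on $|a\rangle\langle b|$. The operator $\mathcal Q|a\rangle\langle b|$ has the following orthogonal components:

- $|a\rangle\langle b|$, with squared amplitude $(p_a-p_b)^2$;
- $|c\rangle\langle b|$ for $c\ne a$, with squared amplitude $p_ap_c$;
- $|a\rangle\langle c|$ for $c\ne b$, with squared amplitude $p_bp_c$.

With $\mathcal L'$ replaced by $\mathcal L$, these are weighted by $\Gamma$, $\Gamma/(1+\omega_{ac}^2\tau^2)$ and $\Gamma/(1+\omega_{bc}^2\tau^2)$, respectively. Their sum is Eq. (3). For $\omega_{ab}\tau\ll1$, using $\sum_cp_c=1$,

$$
1/T_{2,ab}=\Gamma\,(p_a+p_b-2p_ap_b). \tag{S6}
$$

By the resolvent identity, the error from replacing $\mathcal L'$ by $\mathcal L$ is at most $\epsilon$ times the right-hand side of Eq. (S6).

## Orientation dependence of $T_1$

For $\omega_{ab}\tau\ll1$ the populations obey $\dot{\mathbf N}=-2\Gamma[\mathrm{diag}(\mathbf p)-\mathbf p\mathbf p^{T}]\mathbf N$. The bracketed matrix has one zero eigenvalue and trace $2e_2$. Each of its three principal $2\times2$ minors equals $e_3$. Its other eigenvalues therefore solve $\lambda^2-2e_2\lambda+3e_3=0$, which gives Eq. (5).

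Near the axis, first-order perturbation theory gives

$$
p_{\pm1}=\frac{\omega_\perp^2}{2(D\pm\omega_z)^2}. \tag{S7}
$$

The $0\leftrightarrow+1$ line at 9.7 GHz has $\omega/2\pi=8.76$ GHz, so the two rates are $0.97\,\Gamma\theta^2$ and $3.17\,\Gamma\theta^2$. These give the first two rows of Table I. The last two rows use Eq. (6). Inserting Eq. (S7) into Eq. (S6) gives the double quantum misalignment rates in the main text.

With a $^{29}$Si nucleus, $p_ap_b$ in $W_{ab}$ is replaced by $|\langle a|S_z^2|b\rangle|^2$. At zero field, the transverse hyperfine coupling of 79 MHz [5] mixes $|0,\uparrow\rangle$ with $|{+1},\downarrow\rangle$, and the resulting levels are split by 912 MHz [4]. Their population difference decays at $2W_{ab}=2(79/912)^2\,\Gamma$. This gives $T_1\approx3$ ms at 50 K, compared with the measured $1.38\pm0.21$ ms [4].

## Line shift for a triplet of arbitrary lifetime

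At $\theta=0$, the coherence $|{+1}\rangle\langle0|$ is an eigenoperator of $\mathcal L$ and $\mathcal Q$. In the frame rotating with $\bar H$, its exact poles in Eq. (S3) satisfy

$$
z(z+\kappa+i\Delta')+f(1-f)\Delta^2=0 .
$$

To first order in $f$, we recover the relations of Ref. [7]:

$$
\frac1{T_2}=\frac{f\Delta^2\tau_0}{1+\Delta^2\tau_0^2},\qquad D(T)-D_g=\frac{f\Delta}{1+\Delta^2\tau_0^2}. \tag{S8}
$$

The ratio of the decay rate to the shift is $\Delta\tau_0$ for any lifetime. The measured amplitudes give $\Delta\tau_0=1.2\times10^{-3}$, which selects fast exchange. For a long-lived triplet, $1/\tau_0\approx A$ and the shift amplitude is $A^2/\Delta$. This is below $2\pi\times10$ Hz when $\Delta/2\pi\ge4$ GHz.

## Model for spin relaxation: rates and shift for a singlet

Consider a singlet coupled only to $|0\rangle$, with excitation rate $2\Gamma$, at temperatures where its population is small. The center leaves $|a\rangle$ at rate $2\Gamma p_a$ and returns to $|b\rangle$ with probability $p_b$.

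Detailed balance makes the singlet lifetime of order $1/A$, which spans thousands of Larmor periods. The returning spin therefore has a random phase, and a coherence decays at the mean of the two departure rates:

$$
W_{ab}=2\Gamma p_ap_b,\qquad 1/T_{2,ab}=\Gamma(p_a+p_b). \tag{S9}
$$

Dividing Eqs. (S6) and (S9) by $1/T_{1,a}=6\Gamma p_0p_{+1}$ gives Eq. (9).

In the notation of Ref. [3], $2\Gamma=C|t_0^0|^4e^{-E_a/k_BT}$. The supplementary expression for $T_2$ in that work has a prefactor $1/3$ where Eq. (S9) requires $1/2$. The distinction matters here, because $1/3$ would accidentally reproduce the triplet value at the magic angle.

To derive Eq. (8), let $\Omega=E_a/\hbar$. Let $J(\nu)=2\pi\sum_q|g_q|^2\delta(\nu-\nu_q)\ge0$ be the spectrum of one-phonon couplings between $|0\rangle$ and the singlet, summed over any orbital components. The excitation rate is $J(\Omega)n(\Omega)$, so $J(\Omega)=2A$.

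Virtual absorption and stimulated emission shift $|0\rangle$ by

$$
\sum_q|g_q|^2n(\nu_q)\left[\frac1{\nu_q-\Omega}-\frac1{\nu_q+\Omega}\right].
$$

The change in $D$ is the negative of this:

$$
D(T)-D(0)=\frac1\pi\,\mathrm P\!\!\int_0^\infty\frac{\Omega\,J(\nu)\,n(\nu)}{\Omega^2-\nu^2}\,d\nu . \tag{S10}
$$

The region $\nu>2\Omega$ makes a nonpositive contribution and can be dropped from an upper bound. On $(0,2\Omega)$ we assume that $J(\nu)/\nu$ is nondecreasing, as it is for the acoustic law $J\propto\nu^3$. Replacing $J(\nu)$ by $2A\nu/\Omega$ then cannot decrease the integrand on either side of $\Omega$.

Set $x=E_a/k_BT$, $\beta(t)=t/(e^t-1)$ and $h(y)=\beta(xy)/[x(1+y)]$. Then

$$
D(T)-D(0)\le\frac{2A}\pi\,\mathrm P\!\!\int_0^2\frac{h(y)}{1-y}\,dy
=\frac{2A}\pi\int_0^1\frac{h(1-s)-h(1+s)}{s}\,ds . \tag{S11}
$$

For $t\ge0$ we have $0<\beta\le1$ and $|\beta'|\le1/2$, so $|h'|\le1/2+1/x$. The last integral is therefore at most $1+2/x$, which proves Eq. (8).

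## Bound on double quantum decoherence

Flat, field-independent noise with $\hbar\omega\ll k_BT$ is described by fixed Hermitian Lindblad operators $L_j$. The total rate out of an eigenstate $|a\rangle$ is

$$
R_a=\sum_j\sum_{c\ne a}|\langle c|L_j|a\rangle|^2 .
$$

For an axial field, the secular decoherence rate is

$$
\frac1{T_{2,\rm DQ}}=\frac12\sum_jd_j^2+\frac{R_{+1}+R_{-1}}2,\qquad
d_j=\langle{+1}|L_j|{+1}\rangle-\langle{-1}|L_j|{-1}\rangle . \tag{S12}
$$

The second term is the lifetime broadening familiar from NV$^-$ [14]. The trace of the population rate matrix is $R_{+1}+R_0+R_{-1}$, so this term is at most $\frac12[1/T_{1,a}(0^\circ)+1/T_{1,b}(0^\circ)]$.

The first term has no effect on $T_1$ at $0^\circ$, but it causes transitions at $90^\circ$. Define

$$
|X\rangle=\frac{|{+1}\rangle-|{-1}\rangle}{\sqrt2},\qquad |Y\rangle=\frac{|{+1}\rangle+|{-1}\rangle}{\sqrt2}.
$$

Since $S_x|X\rangle=0$ and $S_z^2|X\rangle=|X\rangle$, the state $|X\rangle$ is an exact eigenstate for a field of any strength along $x$. Hermiticity gives $\mathrm{Re}\langle Y|L_j|X\rangle=d_j/2$. Because $|Y\rangle$ is a unit vector orthogonal to $|X\rangle$,

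$$
R_X\ge\sum_j|\langle Y|L_j|X\rangle|^2\ge\frac14\sum_jd_j^2 . \tag{S13}
$$

The first term of Eq. (S12) is thus at most $2R_X$, with equality for $L\propto S_z$.

At $90^\circ$ the other two levels equilibrate more than $10^3$ times faster than $|X\rangle$ does [3]. Hence $\dot N_X=-R_XN_X+R_X(1-N_X)/2$, and $1/T_{1,a}(90^\circ)=3R_X/2$ up to relative corrections of order $10^{-3}$. Substitution into Eq. (S12) gives Eq. (10).

The same argument has a converse. If relaxation vanishes at $0^\circ$, every $L_j$ is diagonal in $m_s$. If $R_X$ also vanishes, then $d_j=0$, and every $L_j$ is a combination of the identity and $S_z^2$. The two maxima of $T_1$ therefore single out the coupling operator in Eq. (1).
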